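\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,hyperref}
\numberwithin{equation}{section}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{assumption}[lemma]{Assumption}
\newtheorem{convention}[lemma]{Convention}
\newtheorem{remark}[lemma]{Remark}
\let\epsilon\varepsilon
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\F}{\mathcal F}
\newcommand{\C}{\mathcal C}
\newcommand{\I}{\mathcal I}
\newcommand{\FC}{\mathscr C}
\newcommand{\X}{\mathbf X}
\newcommand{\XX}{\mathbb X}
\newcommand{\UU}{\mathbb U}
\newcommand{\YY}{\mathbb Y}

\begin{document}
\title{Homogenization with fractional random fields:\\ a short proof by It\^o calculus}
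\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Gehringer and Li proved that differential equations forced by nonlinear functions of a fast fractional Ornstein--Uhlenbeck process converge to an equation driven by Wiener and Hermite processes. We give a short proof. The forcing is written as an It\^o integral against the Wiener process behind the fractional noise, and its integrand is estimated once. Tightness in the rough path topology, the central limit theorem and the limit of the iterated integrals then follow from Burkholder's inequality, It\^o's product rule and the ergodic theorem. The proof needs no decay condition on the Hermite coefficients, and it allows every non-critical Hermite rank.
\end{abstract}

{\scriptsize\textit{Keywords:} fractional noise, slow/fast systems, homogenization, Hermite processes, rough paths}

{\scriptsize\textit{MSC Subject classification:} 34F05, 60F17, 60G22, 60H05, 60L20}

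\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

The subject of this article is the limit, as $\epsilon\to0$, of the random differential equation
\begin{equation}\label{ode}
\dot x^\epsilon_t=\sum_{k=1}^N\alpha_k(\epsilon)\,f_k(x^\epsilon_t)\,G_k(y^\epsilon_t),\qquad x_0^\epsilon=x_0\in\R^d .
\end{equation}
The environment $y^\epsilon$ is a stationary fractional Ornstein--Uhlenbeck process (fOU) with Hurst parameter $H>\frac12$, running on the time scale $\epsilon$. The functions $G_k$ are centred, and the $\alpha_k(\epsilon)$ are scaling constants. Depending on the Hermite rank of $G_k$, the time integral of $\alpha_k(\epsilon)G_k(y^\epsilon)$ approaches a Wiener process, as in the theorem of Breuer and Major \cite{BM}, or a Hermite process, as in the theorems of Dobrushin and Major \cite{DM} and Taqqu \cite{Taqqu}. Gehringer and Li \cite[Theorem A]{GL19} showed that $x^\epsilon$ converges to the solution of an equation in which both kinds of process appear.

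As in the work of Kelly and Melbourne \cite{KM}, rough path theory reduces the problem to a limit theorem for the drivers and their iterated integrals. This is where the difficulty lies, and \cite{GL19} uses a separate tool for each part of it. Moments of the drivers come from Meyer's inequalities, following \cite{CNN}. Their joint convergence comes from the scalar limit theorems, the fourth moment theorem and an asymptotic independence theorem for multiple integrals. Moments of the iterated integrals come from the diagram formula and a count of graphs, which requires fast decay of the Hermite coefficients. The limit of the iterated integrals comes from a martingale approximation and a stability theorem for stochastic integrals, which excludes a range of Hermite ranks. Both restrictions persist in the revised treatment \cite{GL20} and in the theorem for Volterra processes in \cite{GLS}.

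Recently Elad Altman, Klose and Perkowski \cite{AKP} proved a rough Breuer--Major theorem in which Malliavin differentiability replaces the decay of the coefficients. It applies to general stationary Gaussian sequences in the Wiener regime. Its proof combines Meyer's inequalities, repeated integration by parts and a combinatorial computation of all moments.

We replace these tools by one formula. The fOU is a moving average of a Wiener process $W$, and for $G\in L^p$ of Hermite rank $m$ It\^o's formula gives
\[
G(y_t)=\int_{-\infty}^tK(s,t)\,dW_s,\qquad \|K(s,t)\|_p\lesssim (t-s)^{-\frac12}\wedge(t-s)^{m(H-1)-\frac12}.
\]
The bound is integrable in $t-s$ exactly when $m>\frac1{2(1-H)}$, which is the Breuer--Major condition. By the product rule, an iterated integral is now a stochastic integral plus a bracket. Burkholder's inequality bounds the stochastic integral, and the ergodic theorem gives the limit of the bracket. The same bracket yields the central limit theorem and the Stratonovich correction.

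The formula itself is a case of the Clark--Ocone formula, which was applied to additive functionals of fractional Brownian motion in \cite{CDR,JNNP}. Hu and Nualart \cite{HN} combined it with a time change to prove a central limit theorem. Integrability of $\|K(s,t)\|_p$ in the lag is a continuous time form of Hannan's condition \cite{Hannan}, and estimating martingale projections is a standard method for functionals of linear processes \cite{HH,Wu}. Conditional expectations of Hermite polynomials of the fOU are already computed in \cite{GL19}, and hypercontractivity is applied to such conditional expectations in \cite{MPZ}. Our contribution is to use the kernel bound for the iterated integrals, and so to obtain the whole theorem from it.

The results are stated in \S\ref{results}, and the classical facts we use are listed in \S\ref{prelim}. The limit theorem for the drivers is proved in \S\ref{enhanced}, and the homogenization theorem in \S\ref{conclusion}. The appendix identifies the limiting rough equation with a classical one. No result of \cite{GL19} is assumed.

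\subsection*{Notation}
\begin{itemize}
\item $W$ is a two-sided Wiener process, and $\F_s$ is the completed $\sigma$-field of its increments before time $s$.
\item $\mu=N(0,1)$, and $\|\cdot\|_p$ is the norm of $L^p(\Omega)$ or of $L^p(\mu)$.
\item $H\in(\frac12,1)$ and $T>0$ are fixed, and $H^*(m)=m(H-1)+1$.
\item For an interval $I=[s,t]$ we write $X_I=X_{s,t}=X_t-X_s$ and $\XX_I=\XX_{s,t}$.
\item $|\Xi|_\beta=\sup_{0\le s<t\le T}|\Xi_{s,t}|/|t-s|^\beta$, and $\C^\beta$ is the H\"older space on $[0,T]$.
\item $\C^3_b$ consists of the bounded functions with three bounded continuous derivatives.
\item Constants hidden in $\lesssim$ do not depend on $\epsilon$, on times or on partitions.
\end{itemize}

\section{Formulation of main results}\label{results}

Let $H_l$ be the monic Hermite polynomials, so that $\|H_l\|_2^2=l!$. Let $y^\epsilon$ be the stationary solution of
\[
dy^\epsilon_t=-\epsilon^{-1}y^\epsilon_t\,dt+\sigma\epsilon^{-H}dB_t ,
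\]
where $B$ is a fractional Brownian motion with parameter $H$, and $\sigma>0$ is such that $y_t^\epsilon$ has law $\mu$. We put $y=y^1$.

\begin{definition}
A centred function $G\in L^2(\mu)$ has \emph{Hermite rank} $m\ge1$ if $G=\sum_{l\ge m}c_lH_l$ with $c_m\ne0$. The rank is \emph{high} if $H^*(m)<\frac12$, \emph{low} if $H^*(m)>\frac12$, and \emph{critical} otherwise.
\end{definition}

\begin{convention}
The function $G_k=\sum_lc_{k,l}H_l$ has rank $m_k$, which is high for $k\le n$ and low for $n<k\le N$. Either group may be empty. We set
\[
h_k=H^*(m_k)\vee\tfrac12,\qquad \alpha_k(\epsilon)=\epsilon^{h_k-1}.
\]
\end{convention}

\subsection{Homogenization}

\begin{mainthm}\label{thmA}
Let $f_k\in\C^3_b(\R^d;\R^d)$, let Assumption \ref{ass} below hold, and let $\gamma\in(\frac13,\gamma^*)$. Then the solutions of \eqref{ode} converge weakly in $\C^\gamma$ to the unique solution of
\begin{equation}\label{sde}
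dx_t=\sum_{k\le n}f_k(x_t)\circ dX^k_t+\sum_{k>n}f_k(x_t)\,dX^k_t
\end{equation}
started at $x_0$. For $k\le n$ the $X^k$ are Wiener processes and the integrals are Stratonovich integrals. For $k>n$ they are Hermite processes and the integrals are Young integrals.
\end{mainthm}

The law of $X$ is given in Theorem \ref{thmB}, and the notion of solution is spelled out in \S\ref{appendix}.

\begin{assumption}\label{ass}
No $m_k$ is critical, $G_k\in L^{p_k}(\mu)$ with $4\le p_k<\infty$, and
\[
\gamma^*:=\frac12\wedge\min_{k\le N}\Big(h_k-\frac1{p_k}\Big)>\frac13 .
\]
\end{assumption}

\begin{remark}
Theorem \ref{thmA} contains \cite[Theorem A]{GL19}, where convergence is asserted for $\frac13<\gamma<\frac12-1/\min_{k\le n}p_k$. The hypotheses there include:
\begin{enumerate}
\item[(i)] $\sum_l|c_{k,l}|\sqrt{l!}\,(2q-1)^{l/2}<\infty$ for some $q\ge4$;
\item[(ii)] $h_k-1/p_k>\frac12$ for $k>n$;
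\item[(iii)] $H^*(m_k)\notin[0,\frac12]$.
\end{enumerate}
By (i) and \eqref{hermite} below, $G_k\in L^8(\mu)$, so we may replace $p_k$ by $p_k\vee8$. With (ii) and (iii), Assumption \ref{ass} then holds, and $\gamma^*\ge\frac12-1/\min_{k\le n}p_k$. Where \cite{GL19} takes $p_k=\infty$, we take $p_k$ large and finite.

Assumption \ref{ass} is strictly weaker. It holds for any functions of non-critical rank in $L^p(\mu)$ with $p>6$, continuous or not, and it admits $0\le H^*(m_k)<\frac12$. The critical rank is excluded both here and in \cite[Theorem A]{GL19}.
\end{remark}

\subsection{Lifted functional limit theorem}

Define the drivers and their canonical lift $\X^\epsilon=(X^\epsilon,\XX^\epsilon)$ by
\[
X^{k,\epsilon}_t=\alpha_k(\epsilon)\int_0^tG_k(y^\epsilon_r)\,dr,\qquad
\XX^{i,j,\epsilon}_{u,v}=\iint_{u<r<t<v}\dot X^{i,\epsilon}_r\dot X^{j,\epsilon}_t\,dr\,dt .
\]
For $i,j\le n$ put
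\[
A^{i,j}=\int_0^\infty\E[G_i(y_0)G_j(y_u)]\,du ,
\]
and put $A^{i,j}=0$ otherwise. The integral converges, as we shall see in \S\ref{fdd}. Since the pair $(y_0,y_u)$ is exchangeable, $A$ is symmetric and the integrand is even in $u$.

\begin{mainthm}\label{thmB}
Under Assumption \ref{ass}, for every $\gamma\in(\frac13,\gamma^*)$,
\[
\X^\epsilon\longrightarrow\X=\big(X,\ \XX_{s,t}+(t-s)A\big)
\]
weakly in the rough path space $\FC^\gamma$. The limit is as follows.
\begin{enumerate}
\item[(1)] $X^W=(X^k)_{k\le n}$ is a Wiener process independent of $W$, with $\E[X^i_sX^j_t]=2A^{i,j}(s\wedge t)$.
\item[(2)] $X^Z=(X^k)_{k>n}$ is given by $X^k=c_{k,m_k}c_H^{m_k}Z^{m_k}$. Here $Z^m$ is the Hermite process \eqref{Z} built from $W$, and $c_H$ is the constant in \eqref{fou}.
\item[(3)] $\XX^{i,j}_{s,t}=\int_s^tX^i_{s,r}\,dX^j_r$. This is an It\^o integral if $i,j\le n$, and a Young integral otherwise.
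\end{enumerate}
\end{mainthm}

\section{Preliminaries}\label{prelim}

\subsection{Hermite polynomials and Hermite processes}

We use the following standard facts, see \cite[Chapters 1 and 2]{NP}. If $\xi\sim\mu$, $a>0$, $a^2+b^2=1$ and $p\ge2$, then
\begin{equation}\label{hermite}
H_l'=lH_{l-1},\qquad \E H_l(x+b\xi)=a^lH_l(x/a),\qquad\|H_l\|_p\le(p-1)^{l/2}\sqrt{l!}.
\end{equation}
If $\xi,\xi'\sim\mu$ are jointly Gaussian, then $\E[H_l(\xi)H_{l'}(\xi')]=\delta_{l,l'}\,l!\,(\E\xi\xi')^l$. The multiple Wiener integral $\I_m$ is a bounded map from $L^2(\R^m)$ to each $L^p(\Omega)$, $p<\infty$. It satisfies $H_m(\int\phi\,dW)=\I_m(\phi^{\otimes m})$ for unit vectors $\phi\in L^2(\R)$.

For $\theta\in(\frac12,1)$, a change of variables gives
\begin{equation}\label{beta}
\int_\R(r-s)_+^{\theta-\frac32}(t-s)_+^{\theta-\frac32}\,ds=C_\theta|t-r|^{2\theta-2},\qquad C_\theta<\infty .
\end{equation}
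If $H^*(m)>\frac12$, the Hermite process of rank $m$ is, up to normalisation,
\begin{equation}\label{Z}
Z^m_t=\I_m\Big(\int_0^t\prod_{l=1}^m(r-s_l)_+^{H-\frac32}\,dr\Big).
\end{equation}
By \eqref{beta} the kernel is square integrable, and $\|Z^m_{s,t}\|_p\lesssim|t-s|^{H^*(m)}$ for all $p<\infty$. Hence $Z^m$ is H\"older continuous of every order below $H^*(m)$.

\subsection{Fractional Ornstein--Uhlenbeck processes}

We realise $B$ as a positive multiple of $Z^1$, which is the Mandelbrot--Van Ness representation. Inserting it in $y_t^\epsilon=\sigma\epsilon^{-H}\int_{-\infty}^te^{-(t-r)/\epsilon}dB_r$ gives
\begin{equation}\label{fou}
y^\epsilon_t=\epsilon^{-\frac12}\int_{-\infty}^tg\Big(\frac{t-s}\epsilon\Big)dW_s,\qquad g(u)=c_H\int_0^ue^{-(u-v)}v^{H-\frac32}\,dv .
\end{equation}
Here $g=0$ on $(-\infty,0]$, and $c_H>0$ is such that $\int g^2=1$. Thus $y^\epsilon_t$ is $y_{t/\epsilon}$ computed from the Wiener process $W^\epsilon_s=\epsilon^{-1/2}W_{\epsilon s}$ in place of $W$.

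The function $g$ is continuous and positive on $(0,\infty)$, and l'H\^opital's rule gives
\begin{equation}\label{g}
g(u)\sim \frac{c_H}{H-\frac12}\,u^{H-\frac12}\quad(u\to0),\qquad g(u)\sim c_H\,u^{H-\frac32}\quad(u\to\infty).
\end{equation}
In particular $g(u)\lesssim u^{H-3/2}$ for all $u>0$. By \eqref{beta}, the correlation $\rho(u)=\E[y_0y_u]\in[0,1]$ satisfies $\rho(u)\lesssim|u|^{2H-2}$.

\subsection{Stochastic integrals}

For a progressively measurable $\phi$ and $p\ge2$, the Burkholder--Davis--Gundy and Minkowski inequalities give
\begin{equation}\label{bdg}
\Big\|\int_\R\phi_s\,dW_s\Big\|_p\lesssim\Big(\int_\R\|\phi_s\|_p^2\,ds\Big)^{\frac12}.
\end{equation}
The stochastic Fubini theorem allows us to exchange $\int dz$ and $\int dW_s$ for a jointly measurable family of integrands $\phi_s(z)$, provided $\E\int\phi_s(z)^2ds$ is bounded and $z$ ranges over a set of finite measure. By the Dambis--Dubins--Schwarz theorem, if $\E\int\phi^2<\infty$ then $\int\phi\,dW=\tilde W(\int\phi^2)$ for a Wiener process $\tilde W$ on a possibly enlarged probability space. See \cite[Chapters IV and V]{RY}.

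\subsection{Rough paths and tightness}

For $\gamma\in(\frac13,\frac12)$, let $\FC^\gamma$ be the space of pairs $(X,\XX)$ with $X_0=0$ and $|X|_\gamma+|\XX|_{2\gamma}<\infty$ that satisfy Chen's relation
\[
\XX_{s,t}=\XX_{s,u}+\XX_{u,t}+X_{s,u}\otimes X_{u,t}.
\]
Its metric is given by these two seminorms. By the Arzel\`a--Ascoli theorem, bounded subsets of $\FC^\beta$ are relatively compact in $\FC^\gamma$ when $\beta>\gamma$.

\begin{theorem}[{\cite[Chapter 8]{FH}}]\label{lyons}
Let $f=(f_1,\dots,f_N)\in\C^3_b$ and $\X\in\FC^\gamma$. The rough differential equation $dx=f(x)\,d\X$ started at $x_0$ has a unique solution, and $\X\mapsto x$ is continuous from $\FC^\gamma$ to $\C^\gamma$. If $\X$ is the canonical lift of an absolutely continuous path which is H\"older of order greater than $\frac12$, then $x$ solves the ordinary differential equation.
\end{theorem}

The next lemma is Kolmogorov's criterion \cite[Theorem 3.1]{FH}. We repeat its proof because our components have different exponents.

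\begin{lemma}\label{kolmogorov}
Let $U,V,\UU$ be continuous real processes with $\UU_{s,t}=\UU_{s,u}+\UU_{u,t}+U_{s,u}V_{u,t}$. Let $\frac1q=\frac1p+\frac1{p'}\le1$, and suppose that for all intervals $I\subset[0,T]$,
\[
\|U_I\|_p\le C|I|^\theta,\qquad\|V_I\|_{p'}\le C|I|^{\theta'},\qquad\|\UU_I\|_q\le C|I|^{\theta+\theta'} .
\]
If $0<\beta<(\theta-\frac1p)\wedge(\theta'-\frac1{p'})$, then $\E\big(|U|_\beta+|V|_\beta+|\UU|_{2\beta}^{1/2}\big)$ is bounded in terms of $C$, $T$ and the exponents.
\end{lemma}

\begin{proof}
Let $\pi_l$ divide $[0,T]$ into $2^l$ equal intervals, and put
\[
S_\beta(\Xi)=2\sum_{l\ge0}\max_{I\in\pi_l}\frac{|\Xi_I|}{|I|^\beta}.
\]
Since $\E\max_{\pi_l}|\Xi_I|\le2^{l/p}\max_{\pi_l}\|\Xi_I\|_p$ for any $p\ge1$, the expectations of $S_\beta(U)$, $S_\beta(V)$ and $S_{2\beta}(\UU)$ are bounded by geometric series. An interval with dyadic endpoints splits into intervals from the $\pi_l$, at most two for each $l$. Hence $|U|_\beta\le S_\beta(U)$, $|V|_\beta\le S_\beta(V)$ and $|\UU|_{2\beta}\le S_{2\beta}(\UU)+S_\beta(U)S_\beta(V)$.
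\end{proof}

\section{Enhanced functional limit theorem}\label{enhanced}

\subsection{The forcing as an It\^o integral}

A jointly measurable functional $F(s,t)$ of the increments of $W$ will be called \emph{stationary} if shifting $W$ by a time $\tau$ turns $F(s,t)$ into $F(s+\tau,t+\tau)$.

\begin{lemma}\label{key}
Let $p\ge2$, and let $G\in L^p(\mu)$ have Hermite rank $m\ge1$. There is a stationary $K(s,t)$, adapted in $s$ and zero for $s\ge t$, such that
\[
G(y_t)=\int_\R K(s,t)\,dW_s,\qquad\|K(s,t)\|_p\le\kappa(t-s),
\]
where $\kappa(u)=C\,\big(u^{-\frac12}\wedge u^{H^*(m)-\frac32}\big)$ for $u>0$ and $\kappa(u)=0$ otherwise. If $m\ge2$, then $\E K(s,t)=0$.
\end{lemma}

\begin{proof}
For $s<t$ put $u=t-s$ and
\[
\bar y_{s,t}=\int_{-\infty}^sg(t-r)\,dW_r,\qquad a^2=\int_u^\infty g^2,\qquad b^2=\int_0^ug^2=1-a^2 .
\]
Then $\bar y_{s,t}/a\sim\mu$, and $y_t=\bar y_{s,t}+b\xi$ with $\xi\sim\mu$ independent of $\F_s$. Therefore
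\[
\E[G(y_t)|\F_s]=\Psi(b^2,\bar y_{s,t}),\qquad\text{where }\Psi(v,x)=\E G(x+\sqrt v\,\xi).
\]
Since $G\in L^2(\mu)$, the function $\Psi$ is smooth on $(0,1)\times\R$, and $\partial_v\Psi=\frac12\partial_x^2\Psi$. In the variable $s$ we have $d\bar y_{s,t}=g(u)\,dW_s$ and $d(b^2)=-g(u)^2ds$. So It\^o's formula gives $d\,\E[G(y_t)|\F_s]=K(s,t)\,dW_s$ with
\[
K(s,t)=g(u)\,\partial_x\Psi(b^2,\bar y_{s,t}).
\]
This martingale tends in $L^2$ to $0$ as $s\to-\infty$, and to $G(y_t)$ as $s\uparrow t$. The representation follows.

We estimate $K$ in two ways. Differentiating the Gaussian density gives $\partial_x\Psi(b^2,\bar y_{s,t})=b^{-1}\E[G(y_t)\xi|\F_s]$. By the conditional Cauchy--Schwarz and Jensen inequalities,
\begin{equation}\label{short}
\|\partial_x\Psi(b^2,\bar y_{s,t})\|_p\le b^{-1}\|G\|_p .
\end{equation}
On any bounded range $0<u\le u_0$, \eqref{g} gives $g(u)\lesssim u^{H-1/2}$ and $b\gtrsim u^H$. Hence $\|K(s,t)\|_p\lesssim u^{-1/2}$ there.

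For large $u$ we write $G=\sum_{l\ge m}c_lH_l$ and use \eqref{hermite}:
\begin{equation}\label{long}
\partial_x\Psi(b^2,\bar y_{s,t})=\sum_{l\ge m}l\,c_l\,a^{l-1}H_{l-1}(\bar y_{s,t}/a).
\end{equation}
This is clear for polynomials, and it extends to $G$, with convergence in $L^2$, by \eqref{short} with $p=2$. It shows that $\E K=0$ if $m\ge2$. Choose $u_0$ so that $a\sqrt{p-1}\le\frac12$ for $u\ge u_0$. For such $u$, \eqref{hermite} and $|c_l|\sqrt{l!}\le\|G\|_2$ bound the $L^p$ norm of \eqref{long} by
\[
\|G\|_2\sum_{l\ge m}\sqrt l\,\big(a\sqrt{p-1}\big)^{l-1}\lesssim a^{m-1}.
\]
Finally $g(u)\lesssim u^{H-3/2}$ and $a\lesssim u^{H-1}$, so $\|K(s,t)\|_p\lesssim g(u)a^{m-1}\lesssim u^{H^*(m)-3/2}$.
\end{proof}

Let $K_k$ and $\kappa_k$ be given by the lemma for $G_k$ and $p_k$. Let $K_k^\epsilon(s,t)$ be $\epsilon^{h_k-3/2}K_k(s/\epsilon,t/\epsilon)$, computed from $W^\epsilon$. Then
\begin{equation}\label{rep}
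\dot X^{k,\epsilon}_t=\int_\R K_k^\epsilon(s,t)\,dW_s,\qquad
\|K^\epsilon_k(s,t)\|_{p_k}\le\epsilon^{h_k-\frac32}\kappa_k\Big(\frac{t-s}\epsilon\Big).
\end{equation}
For an interval $I$ define
\[
w^k_I(s)=\int_I\|K^\epsilon_k(s,t)\|_{p_k}\,dt .
\]
All our moment bounds come from the estimate
\begin{equation}\label{w}
\|w^k_I\|_{L^2(\R)}\lesssim|I|^{h_k}.
\end{equation}
For $k\le n$, the bound in \eqref{rep} is $\epsilon^{-1}\kappa_k((t-s)/\epsilon)$ with $\kappa_k\in L^1$, so \eqref{w} is Young's convolution inequality. For $k>n$, the bound is at most $C(t-s)_+^{h_k-3/2}$, so \eqref{w} follows from \eqref{beta}.

\subsection{Moment bounds}

We introduce the bracket
\[
C^\epsilon_{i,j}(r,t)=\int_\R K_i^\epsilon(s,r)K_j^\epsilon(s,t)\,ds ,
\]
and define $q=q_{i,j}\ge2$ by $\frac1q=\frac1{p_i}+\frac1{p_j}$.

\begin{proposition}\label{moments}
For every interval $I=[u,v]\subset[0,T]$,
\begin{equation}\label{decomp}
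\XX^{i,j,\epsilon}_I=\int_\R\Phi_I(s)\,dW_s+\iint_{u<r<t<v}C_{i,j}^\epsilon(r,t)\,dr\,dt ,
\end{equation}
where $\Phi_I$ is adapted and
\begin{equation}\label{Phi}
\|\Phi_I(s)\|_q\lesssim|I|^{h_i}w^j_I(s)+|I|^{h_j}w^i_I(s).
\end{equation}
Moreover, $\|X^{k,\epsilon}_I\|_{p_k}\lesssim|I|^{h_k}$ and $\|\XX^{i,j,\epsilon}_I\|_q\lesssim|I|^{h_i+h_j}$.
\end{proposition}

\begin{proof}
We drop the superscript $\epsilon$. By \eqref{rep} and stochastic Fubini,
\begin{equation}\label{XI}
X^k_I=\int_\R\Big(\int_IK_k(s,t)\,dt\Big)dW_s .
\end{equation}
So \eqref{bdg} and \eqref{w} give $\|X^k_I\|_{p_k}\lesssim|I|^{h_k}$.

Next apply It\^o's product rule to the martingales $s\mapsto\E[\dot X^i_r|\F_s]$ and $s\mapsto\E[\dot X^j_t|\F_s]$:
\[
\dot X^i_r\dot X^j_t=\int_\R\Big(\E[\dot X^i_r|\F_s]\,K_j(s,t)+\E[\dot X^j_t|\F_s]\,K_i(s,r)\Big)dW_s+C_{i,j}(r,t).
\]
By the inequalities of Cauchy--Schwarz, Doob and Burkholder, the integrand has norm $\lesssim\|\dot X^i_r\|_4\|\dot X^j_t\|_4$ in $L^2(\Omega\times\R)$. This is finite and independent of $(r,t)$, so stochastic Fubini applies again. Integrating over $u<r<t<v$ gives \eqref{decomp} with
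\[
\Phi_I(s)=\int_I\E[X^i_{u,t}|\F_s]\,K_j(s,t)\,dt+\int_I\E[X^j_{r,v}|\F_s]\,K_i(s,r)\,dr .
\]
Conditional expectation is a contraction in $L^p$. Hence \eqref{Phi} follows from H\"older's inequality and the bound just proved for $X^k$.

By \eqref{bdg}, \eqref{Phi} and \eqref{w}, the first term of \eqref{decomp} has $L^q$ norm $\lesssim|I|^{h_i+h_j}$. The second has $L^q$ norm at most $\int_\R w^i_Iw^j_I\,ds\lesssim|I|^{h_i+h_j}$.
\end{proof}

\subsection{Convergence in finite dimensional distributions}\label{fdd}

\begin{lemma}\label{ergodic}
Let $F$ be stationary with $\int_\R\|F(0,u)\|_1du<\infty$. Let $F^\epsilon(r,t)$ be $\epsilon^{-1}F(r/\epsilon,t/\epsilon)$, computed from $W^\epsilon$. For bounded intervals $I,J\subset\R$,
\[
\iint_{I\times J}F^\epsilon(r,t)\,dr\,dt\longrightarrow|I\cap J|\int_\R\E F(0,u)\,du\qquad\text{in }L^1 .
\]
\end{lemma}

\begin{proof}
The limit is a constant and $W^\epsilon$ has the law of $W$, so we may compute $F^\epsilon$ from $W$. With $t=r+\epsilon u$ the integral becomes
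\[
\int_\R\Big(\int_{I\cap(J-\epsilon u)}F\Big(\frac r\epsilon,\frac r\epsilon+u\Big)dr\Big)du .
\]
The increments of $W$ are ergodic under shifts, and the inner domain differs from $I\cap J$ by a set of measure at most $2\epsilon|u|$. For fixed $u$, the mean ergodic theorem therefore shows that the inner integral tends to $|I\cap J|\,\E F(0,u)$ in $L^1$. Its $L^1$ norm is at most $|I|\,\|F(0,u)\|_1$, and dominated convergence in $u$ completes the proof.
\end{proof}

Let $i,j,k\le n$. Then $K_k^\epsilon$ and $C_{i,j}^\epsilon$ are obtained from $K_k$ and $C_{i,j}:=C^1_{i,j}$ by the scaling in the lemma. The lemma applies to both, since $\kappa_k\in L^1$ and
\[
\int_\R\|C_{i,j}(0,u)\|_1\,du\le\|\kappa_i\|_{L^1}\|\kappa_j\|_{L^1}.
\]
The It\^o isometry gives $\E C_{i,j}(0,u)=\E[G_i(y_0)G_j(y_u)]$, so in particular $A^{i,j}$ is finite. Also $\E K_k=0$, because $H^*(1)=H>\frac12$ forces $m_k\ge2$. Taking $F=C_{i,j}$, $F=K_k$ and $F(r,t)=C_{i,j}(r,t)\mathbf 1_{r<t}$ in turn, we obtain, in $L^1$,
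\begin{gather}
\iint_{I\times J}C^\epsilon_{i,j}\to2A^{i,j}|I\cap J|,\qquad\iint_{I\times J}K_k^\epsilon\to0,\label{brackets}\\
\iint_{u<r<t<v}C^\epsilon_{i,j}(r,t)\,dr\,dt\to(v-u)A^{i,j}.\label{triangle}
\end{gather}
The first limit shows that $A$ is non-negative definite, so the process $X^W$ of Theorem \ref{thmB} exists.

\begin{proposition}\label{clt}
$X^\epsilon\to X$ in finite dimensional distributions.
\end{proposition}

\begin{proof}
\emph{High ranks.} Let $Y^\epsilon$ be a fixed finite linear combination of increments of $W$ and of the $X^{k,\epsilon}$, $k\le n$. Let $\varsigma^2$ be the variance of the same combination with $X^k$ in place of $X^{k,\epsilon}$. By \eqref{XI}, $Y^\epsilon=\int\phi^\epsilon dW$ for an adapted $\phi^\epsilon$. Expanding the square and using \eqref{brackets} gives $\int(\phi^\epsilon)^2ds\to\varsigma^2$ in $L^1$.

By the Dambis--Dubins--Schwarz theorem, $Y^\epsilon=\tilde W^\epsilon(\int(\phi^\epsilon)^2)$ for Wiener processes $\tilde W^\epsilon$. They all have the same law and continuous paths, so $Y^\epsilon-\tilde W^\epsilon(\varsigma^2)\to0$ in probability. Thus $Y^\epsilon\to N(0,\varsigma^2)$ in law. By the Cram\'er--Wold device, $((X^{k,\epsilon})_{k\le n},W)\to(X^W,W)$ in finite dimensional distributions.

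\emph{Low ranks.} Let $k>n$, $m=m_k$ and $h=h_k$. We show that $X_t^{k,\epsilon}\to X_t^k$ in $L^2$ by convergence of kernels, as in \cite{Taqqu,GL19}. Since $h-1=m(H-1)$, \eqref{fou} gives
\[
\epsilon^{h-1}\int_0^tH_m(y^\epsilon_r)\,dr=\I_m\Big(\int_0^t\prod_{l=1}^m\epsilon^{H-\frac32}g\Big(\frac{r-s_l}\epsilon\Big)dr\Big).
\]
By \eqref{g}, each factor tends to $c_H(r-s_l)_+^{H-3/2}$ and is bounded by a multiple of this limit. Dominated convergence, first in $r$ and then in $L^2(\R^m)$, shows that the right-hand side tends to $c_H^mZ^m_t$ in $L^2$. The contribution of $G_k-c_{k,m}H_m$ has variance at most
\[
\|G_k\|_2^2\,\epsilon^{2h-2}\iint_{[0,t]^2}\rho\Big(\frac{r-r'}\epsilon\Big)^{m+1}dr\,dr'
\lesssim\iint_{[0,t]^2}|r-r'|^{2h-2}\rho\Big(\frac{r-r'}\epsilon\Big)dr\,dr' .
\]
This tends to $0$ by dominated convergence, because $2h-2>-1$.

\emph{Joint convergence.} Any finite set of values of $X^Z$ is measurable with respect to $W$. It is therefore a limit in probability of continuous functions of finitely many increments of $W$, and this approximation does not involve $\epsilon$. So the first step gives $((X^{k,\epsilon})_{k\le n},X^Z)\to(X^W,X^Z)$ in finite dimensional distributions. By the second step we may replace $X^Z$ on the left by $(X^{k,\epsilon})_{k>n}$.
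\end{proof}

\subsection{Weak convergence in $\FC^\gamma$ and proof of Theorem \ref{thmB}}

\begin{lemma}\label{diagonal}
There is $\eta>0$ such that, for every $t\le T$ and every partition $\pi$ of $[0,t]$ with mesh $|\pi|\le1$,
\[
\limsup_{\epsilon\to0}\Big\|\sum_{I\in\pi}\XX^{i,j,\epsilon}_I-tA^{i,j}\Big\|_1\lesssim|\pi|^\eta .
\]
\end{lemma}

\begin{proof}
If $i\vee j>n$, then $A^{i,j}=0$ and $h_i+h_j>1$. Proposition \ref{moments} gives the bound $\sum_I|I|^{h_i+h_j}\le T|\pi|^{h_i+h_j-1}$.

If $i,j\le n$, sum \eqref{decomp} over $I\in\pi$. The bracket terms tend to $tA^{i,j}$ by \eqref{triangle}. Since $w_I^k$ is additive in $I$, \eqref{Phi} gives
\[
\Big\|\sum_{I\in\pi}\Phi_I(s)\Big\|_2\lesssim|\pi|^{\frac12}\big(w^i_{[0,t]}(s)+w^j_{[0,t]}(s)\big).
\]
By the It\^o isometry and \eqref{w}, the sum of the stochastic integrals has $L^2$ norm $\lesssim|\pi|^{1/2}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmB}]
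Choose $\beta\in(\gamma,\gamma^*)$. By Proposition \ref{moments} and Lemma \ref{kolmogorov}, the family $\X^\epsilon$ is bounded in probability in $\FC^\beta$. Hence it is tight in $\FC^\gamma$. Let $(X,\YY)$ be a weak limit along a sequence $\epsilon\to0$. By Proposition \ref{clt}, $X$ has the law stated in the theorem.

For a partition $\pi$ of $[0,t]$, Chen's relation gives
\[
\XX^\epsilon_{0,t}-\sum_{[u,v]\in\pi}X^\epsilon_{0,u}\otimes X^\epsilon_{u,v}=\sum_{I\in\pi}\XX^\epsilon_I .
\]
The left-hand side is a continuous function of $\X^\epsilon$. By Fatou's lemma and Lemma \ref{diagonal},
\[
\Big\|\YY^{i,j}_{0,t}-tA^{i,j}-\sum_{[u,v]\in\pi}X^i_{0,u}X^j_{u,v}\Big\|_1\lesssim|\pi|^\eta .
\]
Now let $|\pi|\to0$. If $i,j\le n$, the Riemann sums converge in probability to the It\^o integral. Otherwise $X^i$ and $X^j$ have H\"older exponents with sum greater than $1$, and the sums converge almost surely to the Young integral. Thus $\YY_{0,t}=\XX_{0,t}+tA$ almost surely. By continuity and Chen's relation, $(X,\YY)=\X$. All limit points therefore have the same law.
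\end{proof}

\section{Multi-scale homogenization theorem}\label{conclusion}

\begin{proof}[Proof of Theorem \ref{thmA}]
Almost surely $\dot X^\epsilon\in L^4([0,T])$, so $X^\epsilon$ is absolutely continuous and $\frac34$-H\"older. By Theorem \ref{lyons}, $x^\epsilon$ is the image of $\X^\epsilon$ under the solution map, which is continuous from $\FC^\gamma$ to $\C^\gamma$. Theorem \ref{thmB} and the continuous mapping theorem show that $x^\epsilon$ converges weakly in $\C^\gamma$ to the solution of $dx=f(x)\,d\X$. By Proposition \ref{classical} below, this is the unique solution of \eqref{sde}.
\end{proof}

\section{Appendix: the effective equation in classical form}\label{appendix}

Let $(\mathcal G_t)$ be the augmented filtration generated by the whole path of $X^Z$ and by $X^W$ up to time $t$. By independence, $X^W$ is a Wiener process in this filtration. A \emph{solution} of \eqref{sde} is an adapted process, H\"older continuous of every order below $\frac12$, such that
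\begin{equation}\label{ito}
x_t=x_0+\sum_{k=1}^N\int_0^tf_k(x_s)\,dX^k_s+\sum_{i,k\le n}A^{i,k}\int_0^t(Df_k\,f_i)(x_s)\,ds .
\end{equation}
The integrals against $X^k$ are It\^o integrals for $k\le n$ and Young integrals for $k>n$.

\begin{proposition}\label{classical}
Equation \eqref{ito} has exactly one solution, namely the solution of $dx=f(x)\,d\X$. Its last term equals $\frac12\sum_{k\le n}[f_k(x),X^k]_t$, so \eqref{ito} is the It\^o form of \eqref{sde}.
\end{proposition}

\begin{proof}
The argument is the standard one, compare \cite[Chapter 5]{FH}. Call $x$ \emph{controlled} if, almost surely,
\begin{equation}\label{controlled}
x_{u,v}=\sum_if_i(x_u)X^i_{u,v}+O(|v-u|^{2\gamma}).
\end{equation}
Such an $x$ is H\"older of every order below $\frac12$, because $X$ is. By definition, it solves the rough equation if $x_t-x_0$ is the limit, as the mesh of a partition $\pi$ of $[0,t]$ tends to $0$, of
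\[
\sum_{[u,v]\in\pi}\Big(\sum_kf_k(x_u)X^k_{u,v}+\sum_{i,k}(Df_k\,f_i)(x_u)\big(\XX^{i,k}_{u,v}+(v-u)A^{i,k}\big)\Big).
\]

Suppose that $x$ is adapted and controlled. The terms containing $X^k_{u,v}$ and $A^{i,k}$ converge in probability to the integrals in \eqref{ito}. If $i\vee k>n$, Young's estimate gives $\XX^{i,k}_{u,v}=O(|v-u|^\theta)$ with $\theta>1$, so these terms vanish in the limit. If $i,k\le n$, the terms containing $\XX^{i,k}_{u,v}$ are martingale differences, and their sum has $L^2$ norm $\lesssim|\pi|^{1/2}$. So for adapted controlled processes the two equations are equivalent. The solution of the rough equation is controlled, and it is adapted because its restriction to $[0,t]$ is a continuous function of that of $\X$. This proves existence.

For uniqueness it suffices to show that every solution of \eqref{ito} is controlled. The Young and Lebesgue integrals have the expansion required in \eqref{controlled}. For an It\^o integral, fix $\beta\in(\gamma,\frac12)$. Let $U$ be a coordinate of $f_k(x)$, stopped when its $\beta$-H\"older seminorm reaches a level $L$, and put $\UU_{u,v}=\int_u^vU_{u,r}\,dX^k_r$. By \eqref{bdg}, $\|\UU_{u,v}\|_p\lesssim|v-u|^{\beta+1/2}$ for all $p<\infty$. Lemma \ref{kolmogorov} gives $|\UU|_{2\gamma}<\infty$ almost surely, and letting $L\to\infty$ proves \eqref{controlled}.

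Finally, \eqref{controlled} gives $f_k(x)_{u,v}=\sum_i(Df_k\,f_i)(x_u)X^i_{u,v}+O(|v-u|^{2\gamma})$. We have $3\gamma>1$, and $[X^i,X^k]_t=2A^{i,k}t$ for all $i,k$. Hence $\sum_\pi f_k(x)_{u,v}X^k_{u,v}$ converges in probability to $2\sum_iA^{i,k}\int_0^t(Df_k\,f_i)(x_s)\,ds$, which is the last assertion.
\end{proof}

\end{document}
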